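\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\ }
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem*{thmstar}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\title[Incompressible viscous flows with vacuum]{A short proof of well-posedness for incompressible viscous flows with vacuum in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prange and Tan proved global existence and uniqueness for the inhomogeneous incompressible Navier--Stokes equations in the plane, for merely bounded densities with vacuum bubbles or far-field vacuum. We give a short proof of their theorem, under weaker hypotheses and with uniqueness among all finite-energy weak solutions. We regard the density as a bilinear form on one time-independent Hilbert space. It is then a Lipschitz function of the velocity, and Gronwall's lemma applies directly. The regularity comes from testing the momentum equation with the first two material derivatives of the velocity. In three dimensions the same proof gives existence for every bounded density, and uniqueness under each of Lions' conditions on the vacuum. The persistence of boundary regularity for patches and bubbles follows in both dimensions.
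\end{abstract}
\maketitle

\section{Introduction}

We study the inhomogeneous incompressible Navier--Stokes equations in $\R^d$, $d=2$ or $3$,
\begin{equation}\label{INS}\tag{INS}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P=\nu\Delta u,\\
&\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
for a density $\rho$, a velocity $u$ and a pressure $P$, with viscosity $\nu>0$. At time zero we prescribe $\rho=\rho_0$ and $\rho u=\rho_0u_0$, where throughout\footnote{If $\rho_0\equiv0$, the energy inequality forces $\nabla u=0$. There is then nothing to prove in $\R^3$, while in $\R^2$ any function of time alone is a solution.}
\[
0\le\rho_0\le\rho_*,\qquad \rho_0\not\equiv0 .
\]
Such a density may describe a drop of fluid in vacuum, or a bubble of vacuum in a fluid. Lions \cite[page 34]{PLL} asked whether the boundary of the drop or bubble stays regular. Danchin and Mucha \cite{DM} answered this in bounded domains and on the torus, and Prange and Tan \cite{PT} in the whole space. Our aim is a short proof of the main theorem of \cite{PT}, the two-dimensional one, by an argument that also runs in three dimensions.

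\subsection{A short review of earlier work}

\head{Finite-energy weak solutions.}
These go back to Kazhikhov \cite{Ka} and, with vacuum, to Simon \cite{Si} and Lions \cite{PLL}. Let $\D$ be the set of $f\in H^1_\loc(\R^d)$ such that $\nabla f\in L^2$ and, if $d=3$, $f\in L^6$. Put
\[
V=\{f\in\D:\ \sqrt{\rho_0}f\in L^2\},\qquad \|f\|_V^2=\int\rho_0|f|^2+|\nabla f|^2 .
\]
This is a separable Hilbert space, embedded in $H^1_\loc$ by Lemma \ref{poincare}. We write $V_\sigma$ for its divergence-free vector fields. We assume $u_0\in V_\sigma$ and set $E_0=\int\rho_0|u_0|^2$.

\begin{defi}\label{def}
A pair $(\rho,u)$ is a weak solution on $[0,T]$ if $\rho$ is bounded and nonnegative, $u(t)\in\D$ is divergence free for a.e. $t$, and for all $\phi\in C_c^\infty(\R^d)$ and all divergence-free $z\in C_c^\infty(\R^d)$,
\begin{align}
&\int\rho(t)\phi=\int\rho_0\phi+\int_0^t\!\!\int\rho u\cdot\nabla\phi&&\text{for all }t,\label{mass}\\
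&\int(\rho u)(t)\cdot z=\int\rho_0u_0\cdot z+\int_0^t\!\!\int(\rho u\otimes u-\nu\nabla u):\nabla z&&\text{for a.e. }t,\label{mom}\\
&\int(\rho|u|^2)(t)+2\nu\int_0^t\!\!\int|\nabla u|^2\le E_0&&\text{for a.e. }t.\label{energy}
\end{align}
\end{defi}

This class contains the solutions of \cite{PLL,PT}. In the whole space one has to restrict the vacuum, and we use three conditions: \emph{Small Vacuum},
\begin{equation}\label{SV}\tag{SV}
|\{\rho_0<\delta\}|<\infty\quad\text{for some }\delta>0,
\end{equation}
the weaker condition of \emph{Uniform Mass}, taken from \cite{HSWZ},
\begin{equation}\label{UM}\tag{UM}
\inf_{x\in\R^d}\int_{B(x,\ell)}\rho_0>0\quad\text{for some }\ell>0,
\end{equation}
and \emph{Far-Field Vacuum},
\begin{equation}\label{FFV}\tag{FFV}
(1+|x|)\rho_0\in L^1\ \text{ if }d=2,\qquad \rho_0\in L^{3/2,\infty}\ \text{ if }d=3.
\end{equation}
The conditions $\rho_0^{-1}\mathbf 1_{\rho_0<\delta}\in L^1$ and $(\underline\rho-\rho_0)_+\in L^p$ of \cite{PLL,PT} both imply \eqref{SV}, by Chebyshev's inequality. For $d=3$, \eqref{FFV} is Lions' third condition. For $d=2$, it follows from the far-field condition of \cite{PT}, which is $(\langle x\rangle\ln^2\langle x\rangle)^\alpha\rho_0\in L^1\cap L^\infty$ with $\alpha>1$ and $\langle x\rangle^2=e+|x|^2$.

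\head{Uniqueness without vacuum.}
For bounded densities with a positive lower bound, see \cite{PZZ} and, for velocities in $L^2(\R^2)$, \cite{HSWZ2,Sk}. Closest to us is the weak-strong uniqueness theorem of Crin-Barat, \v Skondri\'c and Violini \cite{CSV}. It combines the relative energy with a $W^{-1,p}$ bound on the difference of the densities, in the line of \cite{Ho06,DW}.

\head{Uniqueness with vacuum.}
The proof in \cite{PT} estimates the difference of the densities in $H^{-1}$ and solves a backward Stokes problem with degenerate coefficients. For far-field vacuum it also needs a compatibility condition, weighted sup bounds on both velocities, and Osgood's lemma. Hao, Shao, Wei and Zhang \cite{HSWZ} reached all weak solutions without the compatibility condition, for $u_0\in H^1(\R^2)$ and $\rho_0$ compactly supported or satisfying \eqref{UM}. They keep the backward problem and Osgood's lemma, and add logarithmic trilinear estimates and pointwise bounds on $u$ and $\nabla u$. \v Skondri\'c and Violini \cite{SV} and Violini \cite{Vi} use the relative energy for a Lipschitz patch. They allow rougher velocities than we do, but compare solutions that are both regular for $t>0$, and rely on the confinement of the patch. For bounded domains see also \cite{Wa}.

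\subsection{Main results}
We write $\dot f=\partial_tf+u\cdot\nabla f$. Below, $I$ is the interval of existence and $T$ is any finite time with $(0,T)\subset I$.

\begin{thma}[two dimensions]\label{A}
Let $d=2$, let $\rho_0$ satisfy \eqref{UM} or \eqref{FFV}, and let $u_0\in V_\sigma$. Then \eqref{INS} has a weak solution on $I=(0,\infty)$, and it is the only weak solution on each $[0,T]$. It satisfies $0\le\rho\le\rho_*$, $\rho\in C([0,T];L^p_\loc)$ for $p<\infty$, and
\begin{gather}
\nabla u,\ \sqrt t\,(\sqrt\rho\,\dot u,\nabla^2u,\nabla P)\in L^\infty(I;L^2),\qquad
\sqrt\rho\,\dot u,\ \nabla^2u,\ \nabla P,\ \sqrt t\,\nabla\dot u\in L^2(I;L^2),\label{R1}\\
\nabla u\in L^1(0,T;L^\infty),\qquad \sqrt t\,(\nabla^2u,\nabla P)\in L^q(0,T;L^r)\label{R2}
\end{gather}
for $2\le r<\infty$ and $2\le q<2r/(r-2)$. Moreover:

$\triangleright$ \underline{Case 1.} If \eqref{SV} holds, then $u\in L^\infty(I;H^1)$ and
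\begin{equation}\label{R3}
\sqrt\rho\,u_t\in L^2(I;L^2),\qquad \sqrt{\rho t}\,u_t\in L^\infty(0,T;L^2),\qquad \sqrt t\,\nabla u_t\in L^2(0,T;L^2).
\end{equation}

$\triangleright$ \underline{Case 2.} If \eqref{FFV} holds, $u_0\in L^2$, and
\begin{equation}\label{compa}\tag{C}
-\nu\Delta u_0+\nabla P_0=\sqrt{\rho_0}\,g\quad\text{for some }P_0\text{ and some }g\in L^2,
\end{equation}
then \eqref{R1} holds without the factors $\sqrt t$, and $u\in L^\infty_\loc([0,\infty)\times\R^2)$.
\end{thma}

\begin{thma}[three dimensions]\label{B}
There are universal constants $c,c_0>0$ with the following property. Let $d=3$, $u_0\in V_\sigma$ and $I=(0,c\nu^3\rho_*^{-3}\|\nabla u_0\|_{L^2}^{-4})$, or $I=(0,\infty)$ if $\rho_*^{3/2}E_0^{1/2}\|\nabla u_0\|_{L^2}\le c_0\nu^2$. Then \eqref{INS} has a weak solution on $I$ such that $0\le\rho\le\rho_*$, $\rho\in C([0,T];L^p_\loc)$ for $p<\infty$, and $P,\sqrt t\,u_t\in L^2(0,T;L^6)$. It satisfies \eqref{R1}, \eqref{R3}, and \eqref{R2} for $2\le r\le6$ and $2\le q\le4r/(3r-6)$.

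Under \eqref{UM} or \eqref{FFV} it is the only weak solution on $[0,T]$. For any other density, it is the only one for which \eqref{mom} holds for all $z\in V_\sigma$.
\end{thma}

\begin{thma}[Lions' problem]\label{C}
Let $0<\gamma<1$ if $d=2$, and $0<\gamma<1/2$ if $d=3$. Let $\Omega_0$ be a bounded open set of class $C^{1,\gamma}$, let $\rho_0=\mathbf 1_{\Omega_0}$ or $1-\mathbf 1_{\Omega_0}$, and let $u_0\in V_\sigma$. For $t\in I$, the unique weak solution has $\rho(t)=\mathbf 1_{\Omega_t}$ or $1-\mathbf 1_{\Omega_t}$ respectively, where $\Omega_t$, the image of $\Omega_0$ by the flow of $u$, is of class $C^{1,\gamma}$.
\end{thma}

\subsection{Comments on the main results}

\head{What is recovered.}
Theorems \ref{A} and \ref{C} contain Theorems A and C of \cite{PT} in full. The hypothesis $\nabla u_0\in L^1$ and the weighted sup bound on $\rho_0$ are dropped. As in \cite{HSWZ}, existence and uniqueness do not require \eqref{compa}.

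\head{What is not.}
Theorem B of \cite{PT} asserts uniqueness of the regular solution in $\R^3$ for every bounded density. When neither \eqref{UM} nor \eqref{FFV} holds, we prove only the conditional uniqueness stated above. The proof in \cite{PT} discards the pressure upon testing with a field of $V_\sigma$ that need not be in $L^2$. We do not know how to justify this for an arbitrary density, so we make it part of the notion of solution in that case.

\subsection{Main difficulty and strategy of the proofs}
Let $(\rho,u)$ be a weak solution, $(\bar\rho,\bar u)$ a regular one, and $w=u-\bar u$. The hard term in the relative energy is $\int(\rho-\bar\rho)\,\dot{\bar u}\cdot w$. In the plane neither $\dot{\bar u}$ nor $w$ is known to lie in any $L^p$, and this is what makes negative Sobolev norms of $\rho-\bar\rho$ costly. Both fields do belong to $V$, however, and we show that
\begin{equation}\label{key}
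\Big|\int(\rho-\bar\rho)(t)\,f\cdot g\Big|\le C\|f\|_V\|g\|_V\int_0^t\|w\|_V\qquad(f,g\in V).
\end{equation}
The reason is that the norm of $V$ can be computed with the density of either solution at any time. Composition with the flow of $\bar u$ is therefore bounded on $V$. No backward Stokes problem, logarithmic inequality or localization is needed, and uniqueness follows from Gronwall's lemma.

The existence proof is shortened in three ways. Testing with $\ddot u$ gives the second-order estimate in both dimensions without differentiating the equation. Plain mollification preserves \eqref{compa}. Finally, the uniform bounds needed for the limit involve no condition on the vacuum, and all further regularity is derived afterwards.

Several ingredients are borrowed, although we reprove them. Estimates on $\dot u$ are due to Hoff \cite{Ho95}. The planar ones are in \cite{LSZ,HSWZ}, following \cite{LX}, and our functional $\Psi$ is a rewriting of the one in \cite{HSWZ}. For $d=2$, Proposition \ref{space} is a variant of \cite[Lemmas 2.1--2.4]{HSWZ}. The scheme of Section \ref{s:uniq} is that of \cite{CSV}, and the transport identity is applied to products in \cite{Vi}. What we add to that scheme is the time-independent space $V$ and the estimate \eqref{key} for arbitrary weak solutions.

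\subsection{Notation and conventions}
Replacing $(\rho,u)$ by $(\rho/\rho_*,\lambda u)(\lambda t,x)$ with $\lambda=\rho_*/\nu$, we assume $\nu=\rho_*=1$. We write $\|f\|_p$ for the $L^p(\R^d)$ norm, $\|f\|_{p,\mu}=(\int\mu|f|^p)^{1/p}$, $H^\infty=\bigcap_kH^k$ and $(\nabla v)_{ij}=\partial_jv^i$. The function $\eta_L$ is an even nonnegative mollifier at scale $L$, supported in $B_L=B(0,L)$. We let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ is radially nonincreasing and equals $1$ on $B_1$. In statements about given weak solutions, $C$ may depend on them and on $T$.

\subsection{Plan of the paper}
Existence and regularity are proved in Section \ref{s:ex}, uniqueness in Section \ref{s:uniq}, and Theorem \ref{C} in Section \ref{s:patch}. Appendix \ref{app} contains three elementary lemmas.

\section{Proof of the existence results}\label{s:ex}

Besides the Sobolev inequalities, we use two classical facts. First, if $u\in\D$ is divergence free and $-\Delta u+\nabla P=F\in L^2$, then
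\begin{equation}\label{stokes}
\|\nabla^2u\|_r+\|\nabla P\|_r\le C_r\|F\|_r\qquad(2\le r<\infty).
\end{equation}
The second is the local theory for smooth data without vacuum.

\begin{thmstar}[\cite{Da}; see also \cite{AKM,CK}]
Let $\eps>0$, $0\le\rho_0-\eps\in H^\infty$, and let $u_0\in H^\infty$ be divergence free. Then \eqref{INS} has a solution on a maximal interval $[0,T^*)$ such that $\rho-\eps$, $u$ and $\nabla P$ are smooth in time with values in every $H^k$. If $T^*<\infty$, then $\sup_{t<T^*}\|\nabla u\|_2+\int_0^{T^*}\|\nabla u\|_\infty=\infty$.
\end{thmstar}

\subsection{Uniform estimates}

\begin{prop}[gradient and acceleration estimates]\label{apriori}
There is a universal $c_1>0$ with the following property. Consider a smooth solution as above with $\rho_0\le2$, and let $G_0=\|\nabla u_0\|_2$. Set $T_1=\infty$ if $d=2$ or $E_0G_0^2\le c_1$, and $T_1=c_1G_0^{-4}$ otherwise. Then $T^*\ge T_1$ and
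\begin{equation}\label{est}
\sup_{t<T_1}\big(\|\nabla u\|_2^2+t\|\sqrt\rho\,\dot u\|_2^2\big)+\int_0^{T_1}\big(\|\sqrt\rho\,\dot u\|_2^2+t\|\nabla\dot u\|_2^2\big)\le C,
\end{equation}
where $C$ depends only on upper bounds for $E_0$ and $G_0$. If $d=2$ and \eqref{compa} holds, the factors $t$ can be removed, with $C$ depending also on a bound for $\|g\|_2$.
\end{prop}

\begin{proof}
We work on $[0,\min(T_1,T^*))$. Put
\[
a=\dot u,\quad A=\|\sqrt\rho\,a\|_2,\quad G=\|\nabla u\|_2,\quad \kappa=\|\nabla u\|_d,\quad J=-\int\nabla u:\nabla a .
\]
The momentum equation reads $\rho a=\Delta u-\nabla P$. Testing it with $u$ gives \eqref{energy}, so $\int G^2\,dt\le E_0/2$. By \eqref{stokes} and the Gagliardo--Nirenberg inequalities,
\[
\|\nabla^2u\|_2+\|\nabla P\|_2\le CA,\qquad \|\nabla u\|_4^2\le C\kappa A,\qquad \kappa^2\le CG^{4-d}A^{d-2}.
\]

\head{Step 1: the pressure terms.}
We have $\dot\rho=0$, $\frac d{dt}\int f=\int\dot f$, and
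\begin{equation}\label{comm}
(\partial_t+u\cdot\nabla)\nabla v=\nabla\dot v-\nabla v\,\nabla u .
\end{equation}
Taking traces with $v=u$ and then $v=a$, we find
\[
\nabla\cdot a=\tr[(\nabla u)^2],\qquad \nabla\cdot\dot a=3\tr[\nabla a\,\nabla u]-2\tr[(\nabla u)^3].
\]
Lemma \ref{wente} then gives, for $Q\in C_c^\infty$ and hence by density whenever $\nabla Q\in L^2$,
\begin{equation}\label{press}
\Big|\int\nabla Q\cdot a\Big|\le C\|\nabla Q\|_2\,\kappa G,\qquad
\Big|\int\nabla Q\cdot\dot a\Big|\le C\|\nabla Q\|_2\,\kappa\,(\|\nabla a\|_2+\kappa A).
\end{equation}

\head{Step 2: testing with $a$.}
This gives $A^2=J-\int\nabla P\cdot a$, while \eqref{comm} gives $\frac12(G^2)'=-J-\int\nabla u:(\nabla u)^2$. Hence
\begin{equation}\label{first}
|J-A^2|+|(G^2)'+2A^2|\le CA\kappa G\le\tfrac14A^2+C\min(\kappa^2G^2,G^{2d}).
\end{equation}
If $d=2$, Gronwall's lemma bounds $G$, since $\int G^2\,dt\le E_0/2$. If $d=3$, then as long as $G^2\le2G_0^2$ we have $G^2\le G_0^2+C\min(tG_0^6,E_0G_0^4)$, which is at most $\frac32G_0^2$ for $c_1$ small. So $G$ is bounded in both cases. Integrating \eqref{first}, we see that $A^2$, and therefore $\kappa^2$, has bounded integral in time.

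\head{Step 3: testing with $\dot a$.}
This gives $\frac12(A^2)'+\int\nabla u:\nabla\dot a=-\int\nabla P\cdot\dot a$. Differentiating $J$ by means of \eqref{comm}, we find that $\Psi=J-\frac12A^2$ satisfies
\[
\Psi'+\|\nabla a\|_2^2=\int\nabla P\cdot\dot a+(\nabla u)^2:\nabla a+\nabla u:(\nabla a\,\nabla u)\le\tfrac12\|\nabla a\|_2^2+C\kappa^2A^2 .
\]
Since $G$ is bounded, \eqref{first} provides a constant $M$ such that $\Phi=\Psi+MG^2$ satisfies
\[
\tfrac14A^2+G^2\le\Phi\le C(A^2+G^2),\qquad \Phi'+\tfrac12\|\nabla a\|_2^2\le C\kappa^2\Phi .
\]
Both $\Phi$ and $\kappa^2$ have bounded integrals, so Gronwall's lemma for $t\Phi$ proves \eqref{est}.

Under \eqref{compa}, we have $\|\nabla P_0\|_2\le C\|g\|_2$ and $J(0)=\int(\nabla P_0-\sqrt{\rho_0}g)\cdot a(0)$. For $d=2$, \eqref{press} yields $\Psi(0)\le C\|g\|_2G_0^2+\frac12\|g\|_2^2$, and we apply Gronwall's lemma to $\Phi$ itself.

Finally, suppose $T^*<T_1$. As $\rho\ge\eps$, \eqref{est} shows that $\|\nabla u\|_\infty\le C(G+\|a\|_{H^1})$ is integrable up to $T^*$. This contradicts the continuation criterion.
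\end{proof}

\subsection{The energy space}

\begin{prop}[the space $V$ does not depend on time]\label{space}
Let $(\rho,u)$ be a weak solution on $[0,T]$. If $d=2$, assume \eqref{UM} or \eqref{FFV}. Let $2\le p<\infty$, with $p\le6$ if $d=3$. Then for all $t\in[0,T]$ and $f\in\D$,
\begin{equation}\label{equiv}
C^{-1}\|f\|_{p,\rho(t)}\le\|f\|_V\le C\big(\|f\|_{2,\rho(t)}+\|\nabla f\|_2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be Lipschitz with compact support. By \eqref{mass} and \eqref{energy}, $y=\int\rho\varphi^2$ satisfies $|y'|\le2\|\nabla\varphi\|_\infty\sqrt{E_0y}$. Hence
\begin{equation}\label{lip}
\big|\|\varphi\|_{2,\rho(t)}-\|\varphi\|_{2,\rho_0}\big|\le T\sqrt{E_0}\,\|\nabla\varphi\|_\infty .
\end{equation}
Taking for $\varphi$ a cut-off with slope $1/L$, where $L=1+2T\sqrt{E_0/m}$, we obtain
\begin{equation}\label{ball}
\int_{B(x,\ell)}\rho_0\ge m>0\quad\Longrightarrow\quad\int_{B(x,\ell+L)}\rho(t)\ge m/4 .
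\end{equation}

Under \eqref{UM}, Lemma \ref{poincare}(i) now shows that $\|f\|_{2,\rho(t)}+\|\nabla f\|_2$ is equivalent to $\|f\|_{H^1}$, uniformly in $t$. Sobolev's embedding gives \eqref{equiv}.

Under \eqref{FFV} with $d=2$, take $\varphi=\min(\sqrt{1+|x|},(R-|x|)_+)$ in \eqref{lip} and let $R\to\infty$. This bounds $\int(1+|x|)\rho(t)$. Lemma \ref{poincare} and \eqref{ball} then give, for all $s,t\in[0,T]$,
\[
\|f\|_{p,\rho(t)}\le C\big(\|f\|_{L^2(B_1)}+\|\nabla f\|_2\big)\le C\big(\|f\|_{2,\rho(s)}+\|\nabla f\|_2\big).
\]

If $d=3$, \eqref{mass} gives, for $f\in H^1$ with compact support,
\begin{equation}\label{3d}
\Big|\int(\rho(t)-\rho_0)|f|^2\Big|\le2\|f\|_6\|\nabla f\|_2\int_0^T\|\rho u\|_3\le C\|\nabla f\|_2^2,
\end{equation}
because $\|\rho u\|_3^2\le C\|\sqrt\rho\,u\|_2\|\nabla u\|_2$. For $f\in\D$ we apply this to $\chi_Rf$ and use $\|\nabla(\chi_Rf)\|_2\le C\|\nabla f\|_2$. This proves \eqref{equiv} for $p=2$. The case $p=6$ is Sobolev's inequality, and the others follow by interpolation.
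\end{proof}

In particular $u\in L^2(0,T;V)$. H\"older's inequality for the measure $\rho(t)\,dx$, with exponents $4,4,2$, gives
\begin{equation}\label{tri}
\int\rho(t)\,|h|\,|f|\,(|g|+|\nabla g|)\le C\|h\|_V\|f\|_V\|g\|_V .
\end{equation}

Next, let $b\in L^\infty(0,T;V_\sigma)$ with $\nabla b\in L^1(0,T;L^\infty)$. Denote by $X(t,s,\cdot)$ its flow from time $s$ to time $t$, which is uniformly bi-Lipschitz and preserves measure. For fixed $t$, write $f_s=f\circ X(t,s,\cdot)$.

\begin{lem}[transport identity]\label{transport}
In the setting of Proposition \ref{space}, every compactly supported $\phi\in W^{1,3/2}$ satisfies
\[
\int\rho(t)\phi-\int\rho_0\phi_0=\int_0^t\!\!\int\rho\,(u-b)\cdot\nabla\phi_s\,dx\,ds .
\]
\end{lem}

\begin{proof}
If $\phi\in C_c^\infty$, then $\phi_s$ is supported in a fixed ball and $\partial_s\phi_s=-b\cdot\nabla\phi_s$. Thus $(s,x)\mapsto\phi_s(x)$ is in $H^1$, and it is an admissible test function for the mass equation. The general case follows by density, since $\rho(u-b)\in L^1(0,T;L^3_\loc)$.
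\end{proof}

Take $b=0$ and $\phi=\chi_Rf\cdot g$, and let $R\to\infty$ using \eqref{tri}. This gives
\begin{equation}\label{massV}
\int(\rho(t)-\rho_0)\,f\cdot g=\int_0^t\!\!\int\rho u\cdot\nabla(f\cdot g)\qquad(f,g\in V).
\end{equation}

\subsection{Proof of existence}\label{s:limit}

\head{Step 1: approximation of the data.}
By Lemma \ref{dense} there are divergence-free $u_0^n\in C_c^\infty$ with $u_0^n\to u_0$ in $H^1_\loc$ and $\nabla u_0^n\to\nabla u_0$ in $L^2$. Choose $R_n\to\infty$ so slowly that $\|u_0^n-u_0\|_{L^2(B_{R_n+1})}\to0$. Then choose $\eps_n\in(0,1]$ tending to $0$ so fast that $\eps_n\|u_0^n\|_2^2\to0$, and set
\[
\rho_0^n=\eps_n+\eta_{1/n}*(\rho_0\mathbf 1_{B_{R_n}}).
\]
Since $\|f(\cdot+y)-f\|_2\le|y|\,\|\nabla f\|_2$, we have
\begin{equation}\label{shift}
\|f\|_{2,\rho_0^n-\eps_n}\le\|f\|_{2,\rho_0}+n^{-1}\|\nabla f\|_2 .
\end{equation}
Hence $\limsup\int\rho_0^n|u_0^n|^2\le E_0$.

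In Case 2 of Theorem \ref{A} we take instead $u_0^n=\eta_{1/n}*u_0$ and $\rho_0^n=\frac1n+\eta_{1/n}*\rho_0$. These have the same convergence properties, because $u_0\in H^1$, and $\rho_0^n-\frac1n\in H^\infty$ because $\rho_0\in L^2$. By the Cauchy--Schwarz inequality,
\[
|\eta_{1/n}*(\sqrt{\rho_0}\,g)|^2\le\rho_0^n\ \eta_{1/n}*|g|^2 .
\]
So $(\rho_0^n,u_0^n)$ satisfies \eqref{compa} with some $g_n$ such that $\|g_n\|_2\le\|g\|_2$.

\head{Step 2: passage to the limit.}
Take $c=c_0^2=c_1/2$. For large $n$, the smooth solutions $(\rho^n,u^n)$ exist on $I$ and satisfy \eqref{est} uniformly. Let $a^n$ be the material derivative of $u^n$. Apply \eqref{ball} and Lemma \ref{poincare}(i) to $\rho^n$, on a ball where $\rho_0$ has positive mass. They show that $u^n$ is bounded in $L^\infty(0,T;H^1_\loc)$ and $\sqrt t\,a^n$ in $L^2(0,T;H^1_\loc)$. By \eqref{stokes}, $\nabla u^n$ is bounded in $L^2(I;H^1)$.

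It follows that $\partial_tu^n=a^n-u^n\cdot\nabla u^n$ is bounded in $L^2_\loc(I\times\R^d)$. By Rellich's theorem, along a subsequence,
\[
u^n\to u\ \text{ in }L^2(0,T;L^2_\loc),\qquad \rho^n\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty,\qquad a^n\rightharpoonup\dot u\ \text{ in }L^2_\loc(I\times\R^d),
\]
with $0\le\rho\le1$. This gives \eqref{mass} and \eqref{mom}, after modifying $\rho$ on a null set of times. Moreover, in the sense of distributions,
\[
\rho^na^n=\partial_t(\rho^nu^n)+\nabla\cdot(\rho^nu^n\otimes u^n)\longrightarrow\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=\rho\dot u .
\]
The last equality follows from the mass equation, since $u\in H^1_\loc(I\times\R^d)$.

For every test field $\psi$ we have $\rho^n|a^n|^2\ge2\rho^na^n\cdot\psi-\rho^n|\psi|^2$, and likewise with $u^n$ in place of $a^n$. Passing to the limit and taking the supremum over $\psi$ shows that the weighted norms are lower semicontinuous. Thus \eqref{energy} and \eqref{est} hold for $(\rho,u)$. If $d=3$, Sobolev's inequality for $u^n$ and $a^n$ also gives $u(t),\dot u(t)\in L^6$. So $(\rho,u)$ is a weak solution, $-\Delta u+\nabla P=-\rho\dot u$, and \eqref{stokes} gives \eqref{R1}. In Case 2 it gives \eqref{R1} without the factors $\sqrt t$.

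\subsection{Shift of regularity}\label{s:shift}
Proposition \ref{space} turns these bounds into
\begin{equation}\label{RV}
u\in L^\infty(0,T;V),\qquad \sqrt t\,\dot u\in L^2(0,T;V).
\end{equation}
Consequently $\sqrt t\,\rho\dot u\in L^\infty(0,T;L^2)\cap L^2(0,T;L^p)$ for every $p$ allowed there. Interpolation and \eqref{stokes} give the second part of \eqref{R2}. If $2\le r<\infty$, with $r<6$ when $d=3$, we may take $q>2$. Then $t^{-1/2}\in L^{q'}(0,T)$, and therefore
\begin{equation}\label{W1r}
\nabla u\in L^1(0,T;W^{1,r}).
\end{equation}
The choice $r=4$ completes \eqref{R2}. Lemma \ref{transport} with $b=u$ now shows that
\begin{equation}\label{flow}
\rho(t)\circ X(t,0,\cdot)=\rho_0,
\end{equation}
whence $\rho\in C([0,T];L^p_\loc)$ for $p<\infty$.

In Case 1, \eqref{flow} shows that $|\{\rho(t)<\delta\}|$ is constant. So all balls of one large radius carry a fixed mass at all times, and Lemma \ref{poincare}(i) gives $u\in L^\infty(I;H^1)$. Both in this case and for $d=3$, $\|u\|_6$ is bounded on $I$. With $k=\|\nabla u\|_{H^1}$ we then have $\|u\|_\infty\le C(1+k)$, and so
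\[
\|u\cdot\nabla u\|_2\le Ck,\qquad \|\nabla(u\cdot\nabla u)\|_2\le C(1+k)k .
\]
Since $k\in L^2(I)$ and $\sqrt t\,k\in L^\infty(0,T)$, the identity $u_t=\dot u-u\cdot\nabla u$ gives \eqref{R3}. For $d=3$ it also gives $\sqrt t\,u_t\in L^2(0,T;L^6)$, and $P\in L^2(0,T;L^6)$ after subtracting a function of time. In Case 2, $u\in L^\infty(0,T;H^2_\loc)$, so $u$ is locally bounded. \qed

\section{Proof of the uniqueness results}\label{s:uniq}

Let $(\bar\rho,\bar u)$ be the solution just constructed, and let $\bar a=\partial_t\bar u+\bar u\cdot\nabla\bar u$. Let $(\rho,u)$ be any weak solution on $[0,T]$ with the same data, and put $w=u-\bar u\in L^2(0,T;V_\sigma)$.

\subsection{The difference of the densities}

\begin{prop}[stability of the density]\label{stab}
Estimate \eqref{key} holds for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $X$ be the flow of $\bar u$. By \eqref{flow}, $\|f_s\|_{2,\bar\rho(s)}=\|f\|_{2,\bar\rho(t)}$, and $\|\nabla f_s\|_2\le C\|\nabla f\|_2$. Proposition \ref{space} for $\bar\rho$ therefore gives $\|f_s\|_V\le C\|f\|_V$. Apply Lemma \ref{transport} with $b=\bar u$ to both solutions and subtract:
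\[
\int(\rho-\bar\rho)(t)\,\phi=\int_0^t\!\!\int\rho w\cdot\nabla\phi_s .
\]
For $\phi=\chi_Rf\cdot g$ with $R\ge1$, we have $|\nabla\phi_s|\le C(|f_s||g_s|+|\nabla f_s||g_s|+|f_s||\nabla g_s|)$. Use \eqref{tri} for $\rho(s)$ and let $R\to\infty$.
\end{proof}

\subsection{Proof of uniqueness}\label{s:gronwall}
Assume \eqref{UM} or \eqref{FFV}. By Lemma \ref{dense} and \eqref{tri}, both solutions satisfy \eqref{mom} for all $z\in V_\sigma$. For the same reason, for a.e. $t$,
\begin{equation}\label{var}
\int\bar\rho\,\bar a\cdot z+\nabla\bar u:\nabla z=0\qquad(z\in V_\sigma).
\end{equation}

\head{Step 1: the relative energy inequality.}
Let $z\in C^1([0,T];V_\sigma)$. Then \eqref{mom} and \eqref{massV} give
\[
\frac d{dt}\int\rho u\cdot z=\int\rho u\cdot(z_t+u\cdot\nabla z)-\nabla u:\nabla z,\qquad
\frac d{dt}\int\rho\frac{|z|^2}2=\int\rho z\cdot(z_t+u\cdot\nabla z),
\]
with the initial values determined by $(\rho_0,u_0)$. Indeed, this is clear for finite sums $\sum\theta_j(t)z_j$, which are dense, and \eqref{tri} allows passage to the limit. Together with \eqref{energy} we obtain, for a.e. $t$,
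\begin{equation}\label{RE}
\tfrac12\|(u-z)(t)\|_{2,\rho(t)}^2+\int_0^t\!\!\int\nabla u:\nabla(u-z)+\rho\,(z_t+u\cdot\nabla z)\cdot(u-z)\le\tfrac12\|u_0-z(0)\|_{2,\rho_0}^2 .
\end{equation}
Apply this to $(\bar\rho,\bar u)$ with $z=u_0$. By \eqref{RV} and \eqref{tri}, it gives $\|\bar u(s)-u_0\|_{2,\bar\rho(s)}^2\le Cs$ for a.e. $s$. By \eqref{massV} for $\bar\rho$, we also have $\|\bar u(s)-u_0\|_{2,\rho_0}^2\le Cs$.

\head{Step 2: inserting the regular solution.}
Fix such an $s>0$ and let $z(t)=\bar u(\max(t,s))$ for $t\le T$. Let $z^h$ be its mollification in time, with a kernel supported in $(0,h)$. Then $z^h\in C^1([0,T];V_\sigma)$, $z^h(0)=\bar u(s)$, and $z^h(t)\to z(t)$ in $V$, boundedly and for a.e. $t$. By \eqref{equiv}, for all $t\in[0,T]$,
\[
\|\partial_t\bar u(\tau)\|_{2,\rho(t)}\le C\big(\|\bar a(\tau)\|_V+\|\bar u(\tau)\|_V\|\nabla\bar u(\tau)\|_4\big),
\]
and the right-hand side is in $L^2(s,T)$ as a function of $\tau$. Hence $\sqrt\rho\,z^h_t$ is bounded in $L^2((0,T)\times\R^d)$. It converges locally to $\sqrt\rho\,z_t$, so it converges weakly. Therefore \eqref{RE} holds for $z$.

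On $(0,s)$ we have $z_t=0$, and the space integral in \eqref{RE} is $O(1+\|u\|_V^2)$. On $(s,t)$ we have $z_t+u\cdot\nabla z=\bar a+w\cdot\nabla\bar u$. Subtracting \eqref{var}, tested with $w$, we find
\begin{equation}\label{RE2}
\tfrac12\|w(t)\|_{2,\rho(t)}^2+\int_s^t\|\nabla w\|_2^2\le C\int_0^s(1+\|u\|_V^2)-\int_s^t\!\!\int\rho\,(w\cdot\nabla\bar u)\cdot w+(\rho-\bar\rho)\,\bar a\cdot w .
\end{equation}

\head{Step 3: Gronwall's lemma.}
Put $y(t)=\|w(t)\|_{2,\rho(t)}^2+\int_0^t\|w\|_V^2$, which is a bounded function. By \eqref{key} and the Cauchy--Schwarz inequality in time,
\[
\Big|\int(\rho-\bar\rho)\,\bar a\cdot w\Big|\le C\sqrt t\,\|\bar a\|_V\,\|w\|_V\,y^{1/2}.
\]
Insert this in \eqref{RE2} and let $s\to0$. Since $\|w\|_V\le C(\|w\|_{2,\rho}+\|\nabla w\|_2)$, Young's inequality gives
\[
y(t)\le C\int_0^t\big(1+\|\nabla\bar u\|_\infty+\tau\|\bar a\|_V^2\big)\,y\,d\tau .
\]
The coefficient is integrable by \eqref{R2} and \eqref{RV}. Hence $y=0$, so $u=\bar u$, and \eqref{key} gives $\rho=\bar\rho$. This completes the proof of Theorem \ref{A}, and of Theorem \ref{B} under \eqref{UM} or \eqref{FFV}. \qed

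\subsection{Arbitrary densities in three dimensions}
This subsection serves only the last sentence of Theorem \ref{B}. For $d=3$, the conditions on $\rho_0$ were used only to obtain \eqref{mom} and \eqref{var} for $z\in V_\sigma$. It therefore suffices to check these two identities for the solution of Subsection \ref{s:limit}, where we are free to require $\eps_n\le R_n^{-9}$.

Given $z\in V_\sigma$, let $z^n=z-\eta_{R_n^4}*z$. This field is in $H^1$ and divergence free, so both identities hold for $(\rho^n,u^n)$ and $z^n$. We have
\[
\nabla z^n\to\nabla z\ \text{ in }L^2,\qquad \|z^n\|_2\le CR_n^4,\qquad \|z^n-z\|_\infty\le CR_n^{-2},\qquad \int(\rho_0^n-\eps_n)\le CR_n^3 .
\]
Combine these bounds with \eqref{shift} and with \eqref{3d}, which extends to $H^1$ and is uniform in $n$. This gives
\[
\limsup_{n\to\infty}\ \sup_{t\le T}\|z^n-\chi_Rz\|_{2,\rho^n(t)}\le C\|(1-\chi_R)z\|_V,
\]
and the right-hand side tends to $0$ as $R\to\infty$. In the terms of \eqref{mom} and \eqref{var} where $z^n$ is not differentiated, we may thus replace it by $\chi_Rz$, let $n\to\infty$, and then let $R\to\infty$. The other terms converge because $\rho^nu^n\otimes u^n$ and $\nabla u^n$ are bounded, hence weakly convergent, in $L^2((0,T)\times\R^3)$. \qed

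\section{Proof of Theorem \ref{C}}\label{s:patch}

The patch satisfies \eqref{FFV} and the bubble satisfies \eqref{SV}, so the weak solution is unique. By \eqref{flow}, its density has the stated form with $\Omega_t=X(t,0,\Omega_0)$. The exponent $r=d/(1-\gamma)$ is admissible in \eqref{W1r}, so $\nabla u\in L^1(0,T;C^{0,\gamma})$. Apply Gronwall's lemma to $\partial_t\nabla X=(\nabla u\circ X)\nabla X$, forward and backward in time. It shows that $X(t,0,\cdot)$ is a $C^{1,\gamma}$ diffeomorphism of $\R^d$. Hence $\Omega_t$ is of class $C^{1,\gamma}$. \qed

\appendix
\section{Function spaces and inequalities}\label{app}

For $d=2$, the first bound below is Wente's inequality \cite{We}. Proofs by Fourier transform go back to Tartar \cite{Ta}.

\begin{lem}[pressure estimates]\label{wente}
If $Q\in C_c^\infty$, $u,v\in H^\infty$ and $\nabla\cdot u=0$, then
\begin{align*}
\Big|\int Q\tr[\nabla v\,\nabla u]\Big|&\le C\|\nabla Q\|_2\|\nabla v\|_2\|\nabla u\|_d,\\
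\Big|\int Q\tr[(\nabla u)^3]\Big|&\le C\|\nabla Q\|_2\|\nabla u\|_d^2\|\nabla^2u\|_2 .
\end{align*}
\end{lem}

\begin{proof}
For $d=3$, use the H\"older and Sobolev inequalities. For $d=2$, the cube of a trace-free matrix is trace free, and $\tr[\nabla v\,\nabla u]=-\{v^1,u^2\}-\{u^1,v^2\}$, where $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$. Now
\[
\Big|\int Q\{f,g\}\Big|\le C\iint|\xi\wedge\zeta|\,|\hat f(\xi)|\,|\hat g(\zeta)|\,|\hat Q(\xi+\zeta)|\,d\xi\,d\zeta .
\]
By symmetry it suffices to treat the region $|\xi|\le|\zeta|$. Since $|\xi\wedge\zeta|\le|\xi|\,|\xi+\zeta|$, the Cauchy--Schwarz inequality bounds its contribution by
\[
C\|\nabla f\|_2\|\nabla Q\|_2\Big(\iint_{|\xi|\le|\zeta|}|\hat g(\zeta)|^2\,d\xi\,d\zeta\Big)^{1/2}\le C\|\nabla f\|_2\|\nabla Q\|_2\|\nabla g\|_2 .\qedhere
\]
\end{proof}

The next two lemmas are standard; compare \cite[Appendices A and B]{PLL}. Put $N(f)=\|f\|_{L^2(B_1)}+\|\nabla f\|_2$.

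\begin{lem}[weighted Poincar\'e inequalities]\label{poincare}
Let $0\le\mu\le K$ and $f\in\D$.

{\rm(i)} If a ball $B$ of radius $\ell$ satisfies $\int_B\mu\ge m>0$, then $\int_B|f|^2\le C\int_B(\mu|f|^2+|\nabla f|^2)$ with $C=C(K,\ell,m)$. If every ball of radius $\ell$ does, the same inequality holds on $\R^d$.

{\rm(ii)} If $d=2$ and $\int(1+|x|)\mu\le K$, then $\|f\|_{p,\mu}\le C(K,p)N(f)$ for $2\le p<\infty$.
\end{lem}

\begin{proof}
(i) The mean $f_B$ satisfies $\sqrt m\,|f_B|\le\|\sqrt\mu f\|_{L^2(B)}+\sqrt K\|f-f_B\|_{L^2(B)}$, and we apply Poincar\'e's inequality. For the second claim, integrate over the center of $B$.

(ii) On any planar ball, $|B|^{-1}\int_B|f-f_B|^{4p}\le C\|\nabla f\|_2^{4p}$. Thus the means of $f$ on $B_{2^j}$ and $B_{2^{j+1}}$ differ by at most $C\|\nabla f\|_2$, and
\[
\int_{B_{2^j}}|f|^{4p}\le C4^j(1+j)^{4p}N(f)^{4p}\qquad(j\ge0).
\]
Summing over dyadic annuli and using $\mu\le C\mu^{3/4}$, we obtain
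\[
\int\mu|f|^p\le C\Big(\int(1+|x|)\mu\Big)^{3/4}\Big(\int\frac{|f|^{4p}}{(1+|x|)^3}\Big)^{1/4}\le CN(f)^p .\qedhere
\]
\end{proof}

\begin{lem}[density of test fields]\label{dense}
Every divergence-free $z\in\D$ is a limit, for the norm $N$, of divergence-free fields in $C_c^\infty$. Under \eqref{UM} or \eqref{FFV}, these fields are dense in $V_\sigma$.
\end{lem}

\begin{proof}
It is classical that they are dense among the divergence-free fields of $H^1$. We have $z-\eta_L*z\in H^1$, and $\|\nabla(\eta_L*z)\|_2\to0$ as $L\to\infty$ by Plancherel's theorem. If $d=3$, Sobolev's inequality gives $N(\eta_L*z)\to0$. If $d=2$, the distance from $\eta_L*z$ to the constants tends to $0$, so it remains to approximate a constant $e$. Let $\psi\in C_c^\infty$ be divergence free and equal to $e$ on $B_1$. Then $\psi(\cdot/R)$ is bounded for $N$ and converges weakly to $e$. This suffices, since a closed subspace is weakly closed.

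Under \eqref{UM}, $V=H^1$ by Lemma \ref{poincare}(i). Under \eqref{FFV}, $\|f\|_V\le CN(f)$. This is Lemma \ref{poincare}(ii) if $d=2$. If $d=3$, it follows from H\"older's inequality in Lorentz spaces and the embedding $\D\subset L^{6,2}$.
\end{proof}

\end{document}
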